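# A short proof of the Gloria–Otto propagator estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the propagator estimate of Gloria and Otto for uniformly elliptic systems, not necessarily symmetric, with a finite range of dependence. We first obtain an algebraic rate of homogenization by a Hilbert-space argument. The propagator estimate then follows from Duhamel's formula and one linear Gronwall inequality. As corollaries we recover the optimal decay of the semigroup and the central-limit scaling of the corrector.

## 1. Introduction

### 1.1 The theorem

Let $a$ be a random coefficient field on $\mathbb R^d$ with
$$\xi\cdot a(x)\xi\ge\lambda|\xi|^2,\qquad |a(x)\xi|\le|\xi| .$$
We assume that its law is translation invariant, and that its restrictions to two open sets at distance greater than $1$ are independent. We do not assume symmetry. As in [GO], we use scalar notation but allow systems; constants may then also depend on the number of equations.

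By the Lax–Milgram lemma [PV], for each $\xi$ there is a unique $\nabla\phi_\xi$ in the $L^2(\mathbb P)$-closure of the gradients of stationary fields such that $\nabla\cdot a(\xi+\nabla\phi_\xi)=0$. The homogenized matrix, defined by $\bar a\xi=\mathbb E[a(\xi+\nabla\phi_\xi)]$, satisfies $\xi\cdot\bar a\xi\ge\lambda|\xi|^2$ and $|\bar a|\le1/\lambda$.

Fix a unit vector $e$ and define
$$\partial_tu=\nabla\cdot a\nabla u,\quad u(0)=\nabla\cdot(ae),\qquad \phi(t)=\int_0^tu\,d\tau,\qquad q(t)=a(e+\nabla\phi(t)).$$
Thus $u(t)=\nabla\cdot q(t)$. Put $\nabla\phi(\infty)=\nabla\phi_e$ and $q(\infty)=a(e+\nabla\phi_e)$. The homogenized flux propagator is
$$\bar S_tF=F+\bar a\nabla\!\int_0^tv\,d\tau,\qquad\text{where }\ \partial_tv=\nabla\cdot\bar a\nabla v,\quad v(0)=\nabla\cdot F .$$
Its limit $\bar S_\infty$ is the Leray projection associated with $\bar a$.

For a random variable $Z$ and a stationary field $F$, set
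$$\|Z\|_{\psi_s}=\sup_{j\ge2}j^{-1/s}\,\mathbb E[|Z|^j]^{1/j},\qquad \|Z\|_*=\|Z-\mathbb EZ\|_{\psi_s},\qquad |\!|\!|F|\!|\!|=\sup_{R\ge1}R^{d/2}\Big\|\int G_RF\Big\|_* ,$$
where $G_R$ is the centered Gaussian density with covariance $R^2I$. Up to constants depending on $s$, $\|Z\|_{\psi_s}$ is the quantity $\inf\{M:\log\mathbb E\exp|Z/M|^s\le1\}$ used in [GO].

**Theorem 1** ([GO, Theorem 1]). *Let $0<s<2$. There are $\varepsilon>0$ and $C<\infty$, depending only on $d,\lambda,s$, such that for all $t\ge1$ and $T\in[t,\infty]$,*
$$|\!|\!|\,q(T)-\bar S_{T-t}\,q(t)\,|\!|\!|\le Ct^{-\varepsilon},\tag{1}$$
$$|\!|\!|\,\bar a\nabla\phi(T)-\bar a\nabla\phi(t)-(\bar S_{T-t}-1)q(t)\,|\!|\!|\le Ct^{-\varepsilon}.\tag{2}$$

### 1.2 Previous proofs

The proof in [GO] rests on two propositions and eighteen lemmas. It uses a two-scale expansion with three massive correctors, an intermediate propagator, a notion of relative locality, and a compactness argument for H-convergence. These feed a nonlinear buckling argument that is run twice.

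Armstrong, Kuusi and Mourrat independently proved the central-limit scaling of the corrector [AKM1]. They later gave a second proof of the optimal decay of $u$ for symmetric scalar equations [AKM2, Theorem 9.1]. The most streamlined account of their corrector estimates is [AK], which allows non-symmetric coefficients. That route first obtains an algebraic rate from convex duality and a multiscale Poincaré inequality, following [AS, AM]. It then develops large-scale regularity and improves the rate by renormalization. The recent work [AKL], which gives polynomial dependence on the ellipticity ratio, is also based on duality.

The semigroup estimates of [GNO, C] require functional inequalities, which are not available for a general law with finite range.

### 1.3 What is new

The theorem is due to Gloria and Otto. The contribution here is the proof, which has two parts.

1. **A direct proof of an algebraic rate (§2).** We project $(a-\bar a)^{\mathsf T}e$ orthogonally onto the gradients of solutions in a cube. If the projections at two consecutive scales are close, they can be glued into an almost-solution with finite range of dependence. Such a field is close to a corrected affine gradient $\xi+\nabla\phi_\xi$, and the projections are orthogonal to all of these. No dual quantity, regularity theory or compactness is used, and symmetry plays no role. I have not found this argument in the literature.

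2. **A linear argument for the optimal rate (§§3–5).** With an algebraic rate available from the start, logarithmic losses are harmless, so ordinary exponential locality suffices. We bound the fluctuations of $(a-\bar a)\nabla u(t)$ by a small power of $1/t$ times the size of $u$. Gronwall's inequality then gives the critical scaling in one step.

Several ideas are borrowed. From [GO] come the flux propagator, the estimate of the homogenization error relative to the size of the solution, the recovery of strong norms from averages, and the removal of a bad event at the price of $s<2$. The role of the commutator $(a-\bar a)\nabla u$ comes from [DGO, GO]. Bounding a subadditive quantity by its own decrement is the idea of Armstrong and Smart [AS], and our quantity is a least-squares variant of the quantity $J$ of [AKM2]. Lemma 4 is a form of the Murat–Tartar div–curl lemma, and Lemma 6 uses Davies' exponential weights.

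Section 6 deduces the corrector estimates announced in the abstract of [GO]. We do not revisit the further applications in [GO], such as the white-noise limit.

### 1.4 Notation and classical tools

We write $Q_\ell=(-\ell/2,\ell/2)^d$, $(F)_U=|U|^{-1}\int_UF$ and $\|F\|_{\underline L^p(U)}=|U|^{-1/p}\|F\|_{L^p(U)}$. The symbol $\lesssim$ hides constants depending only on $d,\lambda,s$. It suffices to prove Theorem 1 for $1<s<2$. The solutions of the deterministic problems below depend continuously on $a$ under almost-everywhere convergence, so they are measurable.

Besides basic functional analysis and the mean ergodic theorem, we use two classical results.

**Meyers' estimate** ([Me]; for systems, [Gi, Chapter V]). There is $p=p(d,\lambda)>2$ such that, if $v\in H^1(Q_{2\ell})$ and $\nabla\cdot a\nabla v=f\in L^2(Q_{2\ell})$, then
$$\|\nabla v\|_{\underline L^p(Q_\ell)}\lesssim\|(\nabla v,\ell f)\|_{\underline L^2(Q_{2\ell})}.\tag{3}$$
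We fix $p$ so close to $2$ that $\beta:=d(\frac12-\frac1p)<1$, and put $p'=p/(p-1)$.

**Mikhlin's theorem** [Gr, §6.2]. If $|\eta|^j|\nabla^jm(\eta)|\le A$ for $0\le j\le d+1$, then the Fourier multiplier $m$ has norm at most $C(d,p)A$ on $L^{p'}(\mathbb R^d)$.

The only concentration inequality we need is the following standard one.

**Lemma 2.** *Let $1<s\le2$ and let $k\ge1$ be an integer. Let $U$ range over the cubes of a grid of side $\ell\ge1$. Suppose $Z_U$ depends only on $a$ in the cube of side $k\ell$ concentric with $U$. Then*
$$\Big\|\sum_UZ_U\Big\|_*\lesssim k^{d/2}\Big(\sum_U\|Z_U\|_{\psi_s}^2\Big)^{1/2}.$$

*Proof.* The cubes split into $(k+2)^d$ classes within each of which the $Z_U$ are independent. By Cauchy–Schwarz it suffices to bound the sum over one class by $C(\sum\sigma_U^2)^{1/2}$, where $\sigma_U=\|Z_U\|_{\psi_s}$. We may assume $\mathbb EZ_U=0$ and $\sum\sigma_U^2=1$.

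Let $s^*=s/(s-1)\ge2$. Taylor's formula for $|\nu\sigma_U|\le1$, and Young's inequality otherwise, give
$$\log\mathbb Ee^{\nu Z_U}\lesssim|\nu\sigma_U|^2+|\nu\sigma_U|^{s^*}\le\sigma_U^2(\nu^2+|\nu|^{s^*}).$$
Sum over $U$ and apply Chernoff's bound with $\nu=\pm cx^{s-1}$. This yields $\mathbb P(|\sum Z_U|>x)\le2e^{-c'x^s}$ for $x\ge1$. ∎

## 2. An algebraic rate

For a cube $U$, define the closed subspace
$$\mathcal H(U)=\{\nabla v:\ v\in H^1(U),\ \nabla\cdot a\nabla v=0\text{ in }U\}\subset L^2(U)$$
and the quantity
$$\delta(U)=\sup\big\{\,|((a-\bar a)\nabla v)_U|:\ \nabla v\in\mathcal H(U),\ \|\nabla v\|_{\underline L^2(U)}\le1\big\}.$$
Then $\delta(U)\lesssim1$, and $\delta(U)$ depends only on $a|_U$.

**Proposition 3.** *There is $\alpha=\alpha(d,\lambda)>0$ such that $\mathbb E[\delta(Q_r)^2]\lesssim r^{-\alpha}$ for all $r\ge1$.*

We work in the Hilbert space $\mathcal L$ of $\mathbb Z^d$-stationary random fields, with
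$$\langle F,J\rangle=\mathbb E\int_{(0,1)^d}F\cdot J,\qquad\|F\|^2=\langle F,F\rangle.$$
The *mean* of $F$ is $\mathbb E\int_{(0,1)^d}F$. Translations by all $x\in\mathbb R^d$ act unitarily on $\mathcal L$, so one can integrate by parts. In particular, $e^{t\Delta}$ is a self-adjoint contraction and $2\int_0^\infty\|\nabla e^{t\Delta}F\|^2dt\le\|F\|^2$. Finite range implies ergodicity, so $e^{t\Delta}F$ tends to the mean of $F$ as $t\to\infty$. Set
$$\|F\|_{-1}^2=\int_0^\infty\|e^{t\Delta}F\|^2\,dt,\qquad(\operatorname{curl}X)_{ij}=\partial_iX_j-\partial_jX_i .$$

**Lemma 4.** *If $X,J\in\mathcal L$ are vector fields and $X$ has mean zero, then*
$$\langle X,J\rangle\lesssim\|X\|\,\|\nabla\cdot J\|_{-1}+\|\operatorname{curl}X\|_{-1}\|J\|.$$

*Proof.* Let $X^t=e^{t\Delta}X$ and $J^t=e^{t\Delta}J$. Since $X^t\to0$, differentiating $\langle X^t,J^t\rangle$ and integrating by parts gives
$$\langle X,J\rangle=2\int_0^\infty\!\langle\nabla X^t,\nabla J^t\rangle\,dt=2\int_0^\infty\!\big(\langle\nabla\cdot X^t,\nabla\cdot J^t\rangle+\langle\operatorname{curl}X^t,\nabla J^t\rangle\big)\,dt .$$
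Now apply Cauchy–Schwarz. ∎

The next lemma is a Poincaré inequality: a divergence with finite range of dependence cannot concentrate at low frequencies.

**Lemma 5.** *Let $H\in\mathcal L$ be a vector field whose restrictions to open sets at distance greater than $\rho$ are independent. If $F=\nabla\cdot H\in\mathcal L$, then $\|F\|_{-1}\le C(d,\rho)\|F\|$.*

*Proof.* The function $\mathbb EF=\nabla\cdot\mathbb EH$ is periodic with zero average, so $\|e^{t\Delta}\mathbb EF\|\le e^{-4\pi^2t}\|F\|$. Subtracting $\mathbb EH$, we may assume $\mathbb EH\equiv0$.

Then $c(x)=\langle F,F(\cdot+x)\rangle$ vanishes for $|x|>\rho$ and satisfies $|c|\le\|F\|^2$. Hence
$$\|e^{t\Delta}F\|^2=(8\pi t)^{-d/2}\int e^{-|x|^2/8t}c(x)\,dx=(8\pi t)^{-d/2}\Big(\int c+O_{d,\rho}\big(t^{-1}\|F\|^2\big)\Big).\tag{4}$$
The same formula for $H$ shows that $\|e^{t\Delta}H\|^2=O(t^{-d/2})$ as $t\to\infty$. Therefore
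$$\|e^{t\Delta}F\|^2\lesssim t^{-1}\|e^{t\Delta/2}H\|^2=O(t^{-1-d/2}),$$
which forces $\int c=0$ in (4). Thus $\|e^{t\Delta}F\|^2\le C(d,\rho)\min\{1,t^{-1-d/2}\}\|F\|^2$, and we integrate in $t$. ∎

*Proof of Proposition 3.* Fix a unit vector $e'$ and let $f=(a-\bar a)^{\mathsf T}e'$. Let $h_U$ be the orthogonal projection of $f|_U$ onto $\mathcal H(U)$. For $\nabla v\in\mathcal H(U)$ we have
$$e'\cdot((a-\bar a)\nabla v)_U=(h_U\cdot\nabla v)_U .$$
Letting $e'$ run through a basis, it suffices to show that $\mu(r):=\mathbb E\|h_{Q_r}\|^2_{\underline L^2(Q_r)}$ decays algebraically. Since $\mu\lesssim1$, this follows by iterating
$$\mu(r)\le C\big(\mu(r)-\mu(2r)\big)\qquad(r\ge1).\tag{5}$$
The field $a(r\,\cdot)$ satisfies our assumptions and has the same $\bar a$. So we need only prove (5) for $r=1$.

*Step 1: two scales.* Let $h\in\mathcal L$ equal $h_U$ on each unit cube $U=z+(0,1)^d$, $z\in\mathbb Z^d$. Let $V_z=z+(-1,1)^d$ and $h_z=h_{V_z}$. The restriction of $h_z$ to each of the $2^d$ unit cubes $U\subset V_z$ lies in $\mathcal H(U)$. Hence
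$$\int_{V_z}h\cdot h_z=\int_{V_z}f\cdot h_z=\int_{V_z}|h_z|^2,$$
and so
$$\mathbb E\|h_z-h\|^2_{\underline L^2(V_z)}=\mu(1)-\mu(2)=:\kappa^2 .$$

*Step 2: gluing.* Choose $\chi\in C_c^\infty(V_0)$ whose translates $\chi_z=\chi(\cdot-z)$ sum to $1$. Set $H=\sum_z\chi_zh_z\in\mathcal L$. In $V_z$ we have $\nabla\cdot ah_z=0$ and $\operatorname{curl}h_z=0$. Since $\sum_z\nabla\chi_z=0$,
$$H-h=\sum_z\chi_z(h_z-h),\qquad \nabla\cdot aH=\sum_z\nabla\chi_z\cdot a(h_z-h),\qquad \operatorname{curl}H=\sum_z\nabla\chi_z\wedge(h_z-h).$$
By Step 1, all three fields have norm $\lesssim\kappa$ in $\mathcal L$.

The fields $H$ and $aH$ have range of dependence at most $1+4\sqrt d$. Each entry $(\operatorname{curl}H)_{ij}$ is the divergence of $H_je_i-H_ie_j$. Lemma 5 therefore gives
$$\|\nabla\cdot aH\|_{-1}+\|\operatorname{curl}H\|_{-1}\lesssim\kappa .$$

*Step 3: orthogonality.* Let $\xi$ be the mean of $H$, and put $P=\xi+\nabla\phi_\xi$ and $X=H-P$. Then $X$ has mean zero, $\nabla\cdot aX=\nabla\cdot aH$ and $\operatorname{curl}X=\operatorname{curl}H$. By Lemma 4,
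$$\lambda\|X\|^2\le\langle X,aX\rangle\lesssim\kappa\|X\| .$$
Hence $\|h-P\|\le\|h-H\|+\|X\|\lesssim\kappa$.

On the other hand, $P|_U\in\mathcal H(U)$ for every unit cube $U$. By the definition of $\bar a$,
$$\langle h,P\rangle=\langle f,P\rangle=e'\cdot\mathbb E[(a-\bar a)P]=0 .$$
Therefore $\mu(1)=\|h\|^2\le\|h-P\|^2\lesssim\kappa^2$, which is (5). ∎

## 3. Standard bounds on the semigroup

**Lemma 6.** *Let $t=\ell^2>0$ and $\omega(x)=e^{-|x|/\ell}$.*

*(a) The solution of $\partial_tv=\nabla\cdot a\nabla v$ with $v(0)=f+\nabla\cdot F$ satisfies*
$$\Big\|\omega\,\Big(\ell v(t),\ \ell^2\nabla v(t),\ \ell^3\partial_tv(t),\ \nabla\!\int_0^tv\,d\tau\Big)\Big\|_{L^2}\lesssim\|\omega\,(\ell f,F)\|_{L^2}.$$

*(b) Let $\Phi$ be $t\nabla u(t)$ or $\nabla\phi(t)$. If two coefficient fields $a,\tilde a$ agree on $Q_{k\ell}$, where $k\ge1$, then $\|\Phi(a)-\Phi(\tilde a)\|_{\underline L^2(Q_\ell)}\lesssim e^{-k/4}$.*

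*Proof.* By scaling, let $t=1$. Consider the resolvent equation
$$\zeta v_\zeta-\nabla\cdot a\nabla v_\zeta=f+\nabla\cdot F .$$
Put $w=\omega v_\zeta$ and $b=\nabla\log\omega$, and test with $\omega\overline{w'}$. The left side becomes $\zeta\int w\overline{w'}+B(w,w')$, where
$$B(w,w')=\int\overline{(\nabla w'+w'b)}\cdot a(\nabla w-wb).$$
Since $|b|\le1$, the form $B$ is bounded on $H^1$, and for some $\Lambda=\Lambda(\lambda)\ge1$,
$$\operatorname{Re}B(w,w)+\Lambda\|w\|_{L^2}^2\ge\tfrac\lambda2\|w\|_{H^1}^2 .$$
So the numbers $B(w,w)+\Lambda\|w\|^2_{L^2}$ lie in a sector $|\arg|\le\theta_0<\pi/2$.

Fix $\theta_1\in(\pi/2,\pi-\theta_0)$ and let $\Gamma=\{\Lambda+\rho e^{\pm i\theta_1}:\rho\ge0\}$. For $\zeta\in\Gamma$ we have $\big|\zeta\|w\|_{L^2}^2+B(w,w)\big|\gtrsim\|w\|_{H^1}^2$. Lax–Milgram gives a unique solution, with
$$\|\omega(v_\zeta,\nabla v_\zeta)\|_{L^2}\lesssim\|\omega(f,F)\|_{L^2}.\tag{6}$$
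The same holds with $\omega^{1/2}$ in place of $\omega$.

The solution $v$ is given by the analytic semigroup of this sectorial form [Ou, Chapter 1], so
$$\Big(v(1),\ \partial_tv(1),\ \int_0^1v\,d\tau\Big)=\frac1{2\pi i}\int_\Gamma e^\zeta\,(1,\zeta,\zeta^{-1})\,v_\zeta\,d\zeta .$$
Together with (6), this proves (a).

For (b), the difference $u_\zeta-\tilde u_\zeta$ solves the resolvent equation with $f=0$ and $F=(a-\tilde a)(e+\nabla\tilde u_\zeta)$. Outside $Q_k$ we have $\omega\le e^{-k/4}\omega^{1/2}$. Using (6) with both weights,
$$\|\omega\nabla(u_\zeta-\tilde u_\zeta)\|_{L^2}\lesssim e^{-k/4}\|\omega^{1/2}(e+\nabla\tilde u_\zeta)\|_{L^2}\lesssim e^{-k/4}.$$
Integrating over $\Gamma$ gives (b). ∎

The weight may be centered at any point. In particular, $q(t)$ is a $C^1$ function of $t>0$ with values in the uniformly locally square-integrable fields, and it can be paired with Schwartz functions.

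**Lemma 7.** *Let $t=\ell^2\ge1$ and let $F$ be one of $t(a-\bar a)\nabla u(t)$, $q(t)$, $\nabla\phi(t)$. For a deterministic Schwartz field $g$ and $z\in\ell\mathbb Z^d$, put $Z_z=\int_{z+Q_\ell}g\cdot F$. Then for every integer $K\ge1$,*
$$\Big\|\int g\cdot F\Big\|_*\lesssim K^{d/2}\Big[\Big(\sum_z\|Z_z\|_{\psi_s}^2\Big)^{1/2}+e^{-K/4}\ell^{d/2}\|g\|_{L^2}\Big].$$

*Proof.* Define $Z_z^k$ like $Z_z$, but with $a$ replaced by the identity outside $z+Q_{k\ell}$ and $\bar a$ unchanged. By Lemma 6(b),
$$|Z_z-Z^k_z|\lesssim e^{-k/4}\ell^{d/2}\|g\|_{L^2(z+Q_\ell)}.$$
Write
$$\int g\cdot F=\sum_zZ_z^K+\sum_{k\ge K}\sum_z(Z_z^{k+1}-Z_z^k)$$
and apply Lemma 2 to each sum over $z$. Finally use $\sum_{k\ge K}k^{d/2}e^{-k/4}\lesssim K^{d/2}e^{-K/4}$. ∎

Taking $t=K=1$ and bounding $Z_z$ by Lemma 6(a), we obtain
$$\Big\|\int g\cdot q(1)\Big\|_*+\Big\|\int g\cdot\nabla\phi(1)\Big\|_*\lesssim\|g\|_{L^2}.\tag{7}$$

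We now introduce the quantity to which Gronwall's inequality will be applied. For a stationary field $F$, let
$$[F]_\ell=\big\|\,\|F\|_{\underline L^2(Q_\ell)}\big\|_{\psi_s}.$$
By stationarity and covering with translates of $Q_\ell$, the norm $[F]_\ell$ is comparable to $[F]_{\ell'}$ for $\ell\le\ell'\le4\ell$. For the same reason it is comparable to the $\psi_s$-norm of $\ell^{-d/2}\|e^{-|x|/\ell}F\|_{L^2}$. Minkowski's inequality gives $[F]_\ell\le\|F(0)\|_{\psi_s}$. Define
$$M(t)=1+\sup_{0<\tau\le t}\tau^{\frac12+\frac d4}\,[u(\tau)]_{\sqrt\tau},\qquad \mathcal E(t)=t\,\big\|\big(\nabla u(t),\sqrt t\,\partial_tu(t)\big)\big\|_{\underline L^2(Q_{2\sqrt t})}.$$
Applying Lemma 6(a) from time $0$ shows that $M(t)\lesssim1+t^{d/4}$, and gives the first bound below. Applying it from time $t/2$, with $f=u(t/2)$ and $F=0$, gives the second:
$$\mathcal E(t)\lesssim1\ \text{ almost surely},\qquad t^{d/4}\|\mathcal E(t)\|_{\psi_s}\lesssim M(t).\tag{8}$$

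## 4. The commutator estimate

We measure test fields by
$$\mathcal N(g)=\|g\|_{L^2}+\|g\|_{L^{p'}}^{1-\beta}\|\nabla g\|_{L^{p'}}^{\beta}.$$
By the choice of $\beta$, the two terms scale in the same way. Thus for all $R>0$,
$$\mathcal N(G_R)\lesssim R^{-d/2},\qquad\mathcal N(\nabla G_R)\lesssim R^{-1-d/2}.\tag{9}$$

**Proposition 8.** *Let $1<s<2$. There is $\varepsilon=\varepsilon(d,\lambda,s)>0$ such that for all $t\ge1$ and all deterministic Schwartz fields $g$,*
$$\Big\|\int g\cdot(a-\bar a)\nabla u(t)\Big\|_*\lesssim t^{-1-\varepsilon}M(t)\,\mathcal N(g).$$

*Proof.* Set
$$\ell=\sqrt t,\qquad\gamma=\frac{d(2-s)}{4(d+2\alpha)},\qquad n=\lfloor\ell^{1-\gamma}\rfloor,\qquad r=\frac\ell n\in[\ell^\gamma,2\ell^\gamma].$$
Divide each cube $z+Q_\ell$, $z\in\ell\mathbb Z^d$, into $n^d$ cubes $U$ of side $r$. Let $\bar g$ equal $(g)_U$ on each $U$. Write
$$v=tu(t),\qquad f=t\,\partial_tu(t)=\nabla\cdot a\nabla v,\qquad\mathcal E=\mathcal E(t)=\|(\nabla v,\ell f)\|_{\underline L^2(Q_{2\ell})}.$$
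We estimate $Z_z=\int_{z+Q_\ell}g\cdot(a-\bar a)\nabla v$, starting with $z=0$.

*Step 1: a deterministic bound.* On each $U$, the function $v$ differs from the $a$-harmonic function with the same boundary values by some $w\in H_0^1(U)$ with $\|\nabla w\|_{L^2(U)}\lesssim r\|f\|_{L^2(U)}$. By the definition of $\delta(U)$,
$$\Big|\int_U\bar g\cdot(a-\bar a)\nabla v\Big|\lesssim\|g\|_{L^2(U)}\big(\delta(U)\|\nabla v\|_{L^2(U)}+r\|f\|_{L^2(U)}\big).$$
Let $D=n^{-d}\sum_{U\subset Q_\ell}\delta(U)^2$. Hölder's inequality with $\frac12=\frac\beta d+\frac1p$, the bound $\delta(U)\lesssim1$, and (3) give
$$\Big(\sum_{U\subset Q_\ell}\delta(U)^2\|\nabla v\|^2_{L^2(U)}\Big)^{1/2}\lesssim\ell^{d/2}D^{\beta/d}\,\mathcal E .$$
For the contribution of $g-\bar g$ we use (3) in the form $\|\nabla v\|_{L^p(Q_\ell)}\lesssim\ell^{d/2-\beta}\mathcal E$. Altogether,
$$|Z_0|\lesssim\ell^{d/2}\mathcal E\,\Big[\Big(D^{\beta/d}+\frac r\ell\Big)\|g\|_{L^2(Q_\ell)}+\ell^{-\beta}\|g-\bar g\|_{L^{p'}(Q_\ell)}\Big].\tag{10}$$

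*Step 2: the random factor.* Proposition 3 gives $\mathbb ED\lesssim r^{-\alpha}$. Let $W=|D-\mathbb ED|$. Lemma 2 with exponent $2$ gives $\|W\|_{\psi_2}\lesssim(r/\ell)^{d/2}$, and hence $\|W^{2/s}\|_{\psi_s}\lesssim(r/\ell)^{d/s}$.

Both $D$ and $\mathcal E$ are bounded. Distinguishing the cases $W\le r^{-\alpha}$ and $W>r^{-\alpha}$, we get
$$D^{\beta/d}\mathcal E\lesssim r^{-\alpha\beta/d}\mathcal E+(r^\alpha W)^{2/s}.$$
By (8),
$$\ell^{d/2}\|D^{\beta/d}\mathcal E\|_{\psi_s}\lesssim r^{-\alpha\beta/d}M(t)+r^{(d+2\alpha)/s}\,\ell^{-d(\frac1s-\frac12)} .$$
By the choice of $\gamma$, the last term is $\lesssim\ell^{-\frac d2(\frac1s-\frac12)}$. This is the only place where the strict inequality $s<2$ is needed.

Insert this bound and (8) into (10). By stationarity the same argument applies to every $z$. So for some $c=c(d,\lambda,s)>0$,
$$\|Z_z\|_{\psi_s}\lesssim M(t)\big(\ell^{-c}\|g\|_{L^2(z+Q_\ell)}+\ell^{-\beta}\|g-\bar g\|_{L^{p'}(z+Q_\ell)}\big).$$

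*Step 3: summation.* Since $p'<2$, and by Poincaré's inequality on each $U$,
$$\Big(\sum_z\|g-\bar g\|^2_{L^{p'}(z+Q_\ell)}\Big)^{1/2}\le\|g-\bar g\|_{L^{p'}}\lesssim\min\big\{\|g\|_{L^{p'}},\,r\|\nabla g\|_{L^{p'}}\big\}\le r^\beta\mathcal N(g).$$
After decreasing $c$, we conclude that
$$\Big(\sum_z\|Z_z\|_{\psi_s}^2\Big)^{1/2}\lesssim\ell^{-c}M(t)\,\mathcal N(g).$$
Lemma 7 with $K=\lceil4(d+c)\log(2\ell)\rceil$ now gives
$$t\,\Big\|\int g\cdot(a-\bar a)\nabla u(t)\Big\|_*\lesssim\ell^{-c}\log^{d/2}(2\ell)\,M(t)\,\mathcal N(g).$$
The proposition follows with $\varepsilon=c/4$. ∎

## 5. Proof of Theorem 1

*Step 1: Duhamel's formula.* The operator $\bar S_t$ is the Fourier multiplier $m(\sqrt t\,\eta)$, where
$$m(\eta)=\exp(-\bar a\eta\eta^{\mathsf T})=I-\bar a\eta\,A(\eta)^{-1}\big(I-e^{-A(\eta)}\big)\eta^{\mathsf T},\qquad A(\eta)=\eta^{\mathsf T}\bar a\eta .$$
For systems, $\eta$ stands for the map $v\mapsto v\otimes\eta$.

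The first expression shows that $m$ is smooth. Since $v\cdot A(\eta)v\ge\lambda|\eta|^2|v|^2$, the second shows that for $|\eta|\ge1$ it is a smooth $0$-homogeneous function plus a term that decays rapidly with all its derivatives. Hence $|\eta|^j|\nabla^jm|\le C(d,\lambda,j)$ for all $j$.

So the adjoint $\bar S_t^*$ preserves the Schwartz class and commutes with $\nabla$. By Plancherel's and Mikhlin's theorems,
$$\mathcal N(\bar S_t^*g)\lesssim\mathcal N(g)\qquad\text{uniformly in }0\le t<\infty.\tag{11}$$

We have $\partial_t\bar S_tF=\bar S_t\,\bar a\nabla(\nabla\cdot F)$, $\partial_tq=a\nabla u$ and $\nabla\cdot q=u$. Differentiating $\tau\mapsto\bar S_{T-\tau}q(\tau)$ gives, in the sense of tempered distributions,
$$q(T)-\bar S_{T-t}q(t)=\int_t^T\bar S_{T-\tau}(a-\bar a)\nabla u(\tau)\,d\tau .$$
By Proposition 8 and (11), for $1\le t\le T<\infty$,
$$\Big\|\int g\cdot\big(q(T)-\bar S_{T-t}q(t)\big)\Big\|_*\lesssim\mathcal N(g)\int_t^T\tau^{-1-\varepsilon}M(\tau)\,d\tau .\tag{12}$$

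*Step 2: $M$ is bounded.* For $t\ge1$ let
$$I(t)=1+\int_1^t\tau^{-1-\varepsilon}M(\tau)\,d\tau .$$
By (12) on the interval $[1,t]$, together with (7) and (11),
$$\Big\|\int g\cdot q(t)\Big\|_*\lesssim I(t)\,\mathcal N(g).$$
Let $0<\theta\le1$ and $\rho=\theta\sqrt t$. The variable $(G_\rho*u(t))(0)=-\int\nabla G_\rho\cdot q(t)$ has expectation zero by stationarity. So (9) gives
$$[G_\rho*u(t)]_{\sqrt t}\le\|(G_\rho*u(t))(0)\|_{\psi_s}\lesssim\rho^{-1-d/2}I(t).$$

The norm $[\,\cdot\,]_{\sqrt t}$ is translation invariant, so $[u(t)-u(t,\cdot-y)]_{\sqrt t}\le|y|\,[\nabla u(t)]_{\sqrt t}$. Averaging against $G_\rho(y)$ and using (8),
$$[u(t)-G_\rho*u(t)]_{\sqrt t}\lesssim\rho\,[\nabla u(t)]_{\sqrt t}\lesssim\rho\,t^{-1-d/4}M(t).$$
Adding the last two estimates,
$$t^{\frac12+\frac d4}[u(t)]_{\sqrt t}\lesssim\theta M(t)+\theta^{-1-d/2}I(t)\qquad(t\ge1).$$
The right side is nondecreasing in $t$, and $M(1)\lesssim1$. So the left side may be replaced by $M(t)$. Since $M(t)$ is finite, a small fixed $\theta$ lets us absorb the first term:
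$$M(t)\lesssim1+\int_1^t\tau^{-1-\varepsilon}M(\tau)\,d\tau .$$
The kernel $\tau^{-1-\varepsilon}$ is integrable on $[1,\infty)$, so Gronwall's inequality gives
$$\sup_{t\ge1}M(t)\lesssim1 .\tag{13}$$

*Step 3: finite $T$.* Insert (13) into (12) and take $g=G_Re'$ for basis vectors $e'$. By (9), this proves (1). The field in (2) equals
$$\big(q(T)-\bar S_{T-t}q(t)\big)-\int_t^T(a-\bar a)\nabla u(\tau)\,d\tau .$$
So (2) follows from (1), Proposition 8 and (13).

*Step 4: $T=\infty$.* By (8), (13) and stationarity,
$$\mathbb E[|\nabla u(t)|^2]^{1/2}\lesssim t^{-1-d/4},\qquad\mathbb E[|u(t)|^2]^{1/2}\lesssim t^{-1/2-d/4}.$$
Hence $\nabla\phi(T)$ converges in $L^2(\mathbb P)$ as $T\to\infty$, and $\nabla\cdot q(T)=u(T)\to0$. By uniqueness of the corrector, the limit is $\nabla\phi_e$.

The symbols $m(\sqrt T\eta)$ converge boundedly and pointwise to the symbol of $\bar S_\infty$. By the spectral theorem for stationary fields, $\bar S_{T-t}q(t)\to\bar S_\infty q(t)$ in $L^2(\mathbb P)$. Fatou's lemma extends (1) and (2) to $T=\infty$. ∎

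## 6. Consequences

Write $q=q(\infty)$ and $\nabla\phi=\nabla\phi_e$. Let $\nabla\sigma$ be the stationary, mean-zero gradient field with $-\Delta\sigma_{jk}=\partial_jq_k-\partial_kq_j$.

**Corollary 9** ([GO]).

1. *For $s<2$ and $t\ge1$, $\ [\nabla u(t)]_{\sqrt t}\lesssim t^{-1-d/4}$.*
2. *For $s<2$, $\ |\!|\!|(\nabla\phi,\nabla\sigma,q)|\!|\!|\lesssim1$.*
3. *For $0<\nu<d/2$ and $R\ge1$, $\ \big\|\int G_R\,(\nabla\phi,\nabla\sigma,q-\mathbb Eq)\big\|_{\psi_2}\le C(d,\lambda,\nu)R^{-\nu}$.*

*Proof.* Part 1 follows from (8) and (13). For $\nabla\phi$ and $q$, part 2 follows from Theorem 1 with $t=1$, together with (7) and (11), on letting $T\to\infty$.

For part 3, fix $s_1\in(2,p)$, and then $s_0\in(1,2)$ with $s_0/s_1>2/p$. Since $\mathcal E(t)\lesssim1$,
$$\|\mathcal E(t)\|_{\psi_{s_1}}\lesssim\|\mathcal E(t)\|_{\psi_{s_0}}^{s_0/s_1}\lesssim t^{-ds_0/(4s_1)}.$$
By (3), $\|\nabla u(t)\|_{L^2(Q_1)}\lesssim t^{-1+d/(2p)}\mathcal E(t)$ for $t\ge1$. The $\psi_{s_1}$-norm of the right side is integrable over $t\ge1$. With Lemma 6(a) for $\nabla\phi(1)$, this bounds $\|\nabla\phi\|_{L^2(Q_1)}$ in $\psi_{s_1}$.

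Hence $Z=\int G_R(\nabla\phi,q-\mathbb Eq)$ satisfies $\|Z\|_{\psi_{s_1}}\lesssim1$ for $R\ge1$. Given $s<2$, define $\vartheta$ by $\frac12=\frac{1-\vartheta}s+\frac\vartheta{s_1}$. Part 2 gives
$$\|Z\|_{\psi_2}\le\|Z\|_{\psi_s}^{1-\vartheta}\|Z\|_{\psi_{s_1}}^{\vartheta}\lesssim R^{-(1-\vartheta)d/2}.$$
Since $\vartheta\to0$ as $s\uparrow2$, this proves part 3 for $\nabla\phi$ and $q$.

Finally, as in [GO], write $\nabla\sigma=\int_0^\infty\nabla e^{\tau\Delta}\operatorname{curl}q\,d\tau$. We have $e^{\tau\Delta}G_R=G_r*G_r$ when $2r^2=R^2+2\tau$, and $\|\nabla^2G_r\|_{L^1}\lesssim r^{-2}$. So for every $s\le2$,
$$\Big\|\int G_R\nabla\sigma\Big\|_{\psi_s}\lesssim\int_{R/\sqrt2}^\infty\Big\|\int G_r\,q\Big\|_*\frac{dr}r .$$
The bounds for $q$ hold for $r\ge1/\sqrt2$ with the same proofs. They therefore give parts 2 and 3 for $\nabla\sigma$. ∎
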